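\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}
\newtheorem{example}[subsection]{Example}
\newtheorem{remark}[subsection]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\Af}{\mathbb A_f}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cU}{\mathcal U}
\newcommand{\und}[1]{\underline{\smash{#1}}}
\newcommand{\sh}[1]{\langle #1\rangle}
\newcommand{\perf}{\mathrm{perf}}
\newcommand{\dfn}{\textbf}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\coker}{coker}
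\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Equivariant $\und{\Z}$-modules and $\und{\Z/n}$-modules for finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every finite group $G$ and every $n\geq 0$ we either classify the
perfect complexes over the constant Mackey ring $\und{\Z/n}$ or prove
that the problem is wild. With integer coefficients it is wild exactly
when $|G|$ is not squarefree. In the squarefree case the complete
invariants are strings and bands at the primes dividing $|G|$, homology
groups, and a determinant in an explicit quotient of a sum of ray class
groups. For $C_2$ and $C_3$ this gives a unique splitting of every
finite $H\und{\Z}$-module. We deduce a structure theorem for the mod $p$
Bredon chain complexes of finite $C_p$-spaces, at every prime $p$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

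Ordinary equivariant homology for a finite group $G$ takes its
coefficients in a Mackey functor, most often a constant Mackey ring
$\und R$. The Bredon chain complex of a finite $G$-complex is then a
\emph{perfect} complex, that is, a bounded complex of finitely generated
projective $\und R$-modules. A list of the objects in the homotopy
category $\cD(\und R)_{\perf}$ of such complexes would play the role that
the structure theorem for abelian groups plays in classical topology.

Dugger, Hazel and May \cite{DHM} found such a list for $G=C_2$ and
$R=\Z/\ell$ with $\ell$ prime. For $\ell=2$ their theorem splits every
perfect complex into contractible disks and three families of linear
``strands''. Grevstad and May \cite{GM} then showed that over a field of
characteristic $p$ the problem is wild if $G$ surjects onto a $p$-group
of order more than two. Over an algebraically closed field they showed
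that it is wild exactly when the order $|G|_p$ of a Sylow $p$-subgroup
exceeds two. Here \emph{wild} means that a classification would include
that of pairs of matrices up to simultaneous conjugation; see
Definition~\ref{de:wild}.

This paper settles the question for all finite groups and all rings
$\Z/n$, including $\Z$ itself.

\begin{thm}\label{th:main}
Let $G$ be a finite group.
\begin{enumerate}[(a)]
\item The category $\cD(\und\Z)_{\perf}$ is wild if and only if $|G|$ is
not squarefree. When $|G|$ is squarefree, its objects are classified up
to isomorphism by Theorem~\ref{th:global}.
\item For $n\geq 2$, the category $\cD(\und{\Z/n})_{\perf}$ is wild if
and only if $a\,|G|_p\geq 3$ for some prime power $p^a$ dividing $n$. In
all other cases every object is uniquely a direct sum of the strands
listed in Proposition~\ref{pr:finite}.
\end{enumerate}
\end{thm}

Thus for an odd prime $p$ the group $C_p$ is wild with coefficients in
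$\Z/p$, but has a complete classification with coefficients in $\Z$.
Since finitely generated $\und\Z$-modules are perfect when $|G|$ is
squarefree, part (a) also qualifies the statement in the introduction of
\cite{DH} that $\und\Z$-modules for $C_n$ are wild for all $n>2$.

For $C_p=\langle t\rangle$ the answer can be written down directly. Put
$F=\Z[C_p]$ and $H=\Z$, and let $N\in F$ be the sum of the group
elements. A \emph{string} is a zigzag of copies of $F$ whose arrows are
alternately of the forms $p^aN$ and $(1-t)^j$, and which may end in a
copy of $H$ on either side. A \emph{band} is a closed zigzag with a
matrix inserted. A \emph{Moore complex} carries torsion of order prime to
$p$. Precise definitions are in Sections~\ref{se:complexes}
and~\ref{se:algebraic}.

\begin{thm}\label{th:Cp}
For $G=C_2$ or $C_3$, every perfect complex of $\und\Z$-modules is
homotopy equivalent to a direct sum of strings, bands and Moore
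complexes, and the summands are unique. For $G=C_p$ with $p\geq 5$ such
a splitting exists if the strings may be twisted by ideal classes and
units, but uniqueness fails.
\end{thm}

Proposition~\ref{pr:Cp-genus} measures the failure exactly.

\medskip

Although mod $p$ complexes for $C_p$ are wild at odd primes, those that
come from spaces are reductions of integral complexes. This addresses the
question, left open in \cite{GM}, of whether May's structure theorem for
$C_2$-spaces \cite{M} has an analog at odd primes. Call a string or band
\dfn{geometric} if each of its arrows is $N$, or $(1-t)^j$ with
$1\leq j\leq p-1$, or the augmentation $F\to H$.

\begin{thm}\label{th:spaces}
Let $G=C_p$. A perfect complex of $\und{\Z/p}$-modules is equivalent to a
shift of the reduced chain complex of a finite based $C_p$-CW complex if
and only if it is equivalent to a direct sum of mod $p$ reductions of
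geometric strings and bands.
\end{thm}

We do not claim that these reductions are indecomposable or pairwise
inequivalent.

\begin{remark}
Our methods have a long history. Finitely generated modules over integral
group rings were classified by Nazarova and Roiter \cite{NR} for $C_p$,
by Levy \cite{L} for cyclic groups of squarefree order, and by Klingler
\cite{K} for nonabelian groups of order $pq$. Complexes were described by
strings and bands for nodal algebras by Burban and Drozd \cite{BD}, and
for gentle algebras over complete local rings by Bennett-Tennenhaus
\cite{BT}. Our $p$-adic Theorem~\ref{th:local} is a result of their kind,
and we claim no novelty for its method. The use of ideles to study a genus
goes back to Jacobinski and Fr\"ohlich (see \cite{CR}, and \cite{Dr} for
genera in additive categories). The contribution here is to show that
constant Mackey rings fall under these methods, to compute every genus of
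complexes, and to prove that the range obtained is optimal. Antecedents
of the wildness results are noted in Section~\ref{se:wild}.
\end{remark}

\subsection{Organization of the paper}
Section~\ref{se:background} describes the $p$-adic blocks of a group of
squarefree order. Section~\ref{se:complexes} defines the invariants and
states the classification. Theorems~\ref{th:Cp} and~\ref{th:spaces} are
deduced from it in Sections~\ref{se:algebraic} and~\ref{se:topological},
and Section~\ref{se:proof} contains its proof. Section~\ref{se:wild}
treats the remaining groups and rings.

\subsection{Notation and terminology}
Differentials lower degree. We write $\Z_p$ for the $p$-adic integers,
$X_p=X\otimes\Z_p$ and $X_\Q=X\otimes\Q$. An \emph{unramified ring} is
the ring of integers in a finite unramified extension of $\Q_p$. A
\emph{disk} is a complex consisting of one identity map.

\section{Background on Mackey functors and blocks}\label{se:background}

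In this section we pass from Mackey functors to permutation modules, and
then work out the latter $p$-adically when $|G|$ is squarefree.

\subsection{Permutation modules}\label{se:perm}
Let $\cP(G,R)$ be the category of summands of finitely generated
permutation $RG$-modules, and put
$\Lambda=\End_{\Z G}(\bigoplus_{K\leq G}\Z[G/K])$. By Yoshida's theorem
\cite{Y}, $\und R$-modules are modules over $\Lambda\otimes R$, and the
finitely generated projectives form the category $\cP(G,R)$. So
$\cD(\und R)_{\perf}$ is the homotopy category of bounded complexes in
$\cP(G,R)$. If all Sylow subgroups of $G$ are cyclic then $\Lambda$ has
finite global dimension \cite{BSW}. In that case every complex of
$\Lambda$-modules with finitely generated total homology is perfect in
the derived category.

When $R$ is complete local noetherian, the Krull--Schmidt theorem holds
for $\cP(G,R)$ and for bounded complexes in it. Each such complex is a
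sum of disks and a \dfn{minimal} complex, meaning one whose differential
has no invertible component between indecomposables. A homotopy
equivalence of minimal complexes is an isomorphism.

\subsection{Nodal categories}\label{se:nodal}
Let $W$ be an unramified ring with residue field $k$. Let $\Omega=W[c]$
be the ring of integers in a totally ramified extension, possibly of
degree one, with uniformizer $c$. Suppose that $\Omega$ is graded by
$\Z/e$, with $W$ in weight $0$ and $c$ in weight $1$. Its weight zero
part is the discrete valuation ring $\Omega_0=W[c^e]$. Form the graded
ring
\[ T=W\times_k\Omega, \]
and write $\nu=(p,0)$ and $c=(0,c)$. For $i\in\Z/e$ let $F\sh i$ and
$H\sh i$ be the graded $T$-modules $T$ and $T/c=W$, generated in weight
$i$. The category of finite direct sums of these modules, with
weight-preserving maps, will be called \dfn{nodal}. It contains the
projection $\epsilon\colon F\sh i\to H\sh i$ and the map
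$\eta\colon H\sh i\to F\sh i$ sending $1$ to $\nu$. They satisfy
\[ \epsilon\eta=p,\qquad \eta\epsilon=\nu,\qquad \epsilon c=0,\qquad
c\eta=0. \]

Put $\Omega^-=\Omega$ and $\pi_-=c$. Put $\Omega^+=W[\pi_+]$ with
$\pi_+^2=p$, graded by $\Z/e\times\Z/2$ with $\pi_+$ in weight $(0,1)$.
We define additive functors $X\mapsto X^\pm$ to graded free
$\Omega^\pm$-modules. The modules $F\sh i^+$ and $H\sh i^+$ are free on
one generator, of weights $(i,0)$ and $(i,1)$ respectively. Here $T$ acts
through $W$, and both $\epsilon$ and $\eta$ become $\pi_+$. The module
$F\sh i^-$ is free on one generator of weight $i$, with $T$ acting
through $\Omega$, and $H\sh i^-=0$.

If the indecomposable $x$ occurs $m$ times in $X$, write $U_x=k^m$. Then
\[ X^+/\pi_+=\bigoplus_xU_x,\qquad X^-/\pi_-=\bigoplus_iU_{F\sh i}. \]
We have $\Hom(F\sh i,F\sh j)=T_{i-j}$. The other Hom groups between
indecomposables vanish for unequal weights, and are $W\epsilon$, $W\eta$
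and $W$ for equal weights. Comparing these groups gives the following
description.
\begin{itemize}
\item[$(*)$] A map $X\to Y$ is the same as a pair of maps
$f^\pm\colon X^\pm\to Y^\pm$ that agree on every $U_{F\sh i}$. It is
invertible if and only if it is invertible on every $U_x$.
\end{itemize}

After tensoring with $\Q$ there are $e+1$ simple modules. They are the
$H\sh i_\Q$ together with $\Omega_\Q$, all of whose shifts are
isomorphic. Their endomorphism fields have rings of integers $W$ and
$\Omega_0$, each with residue field $k$. Note that
$F\sh i_\Q\cong H\sh i_\Q\oplus\Omega_\Q$.

\begin{prop}\label{pr:blocks}
Suppose $|G|$ is squarefree.
\begin{enumerate}[(a)]
\item $\Q G$ is a product of matrix algebras over number fields.
\item For each prime $p$, the category $\cP(G,\Z_p)$ is a finite product
of blocks. Each block is either nodal or \dfn{regular}, meaning
equivalent to the category of finitely generated free modules over an
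unramified ring. If $p\nmid|G|$ then all blocks are regular.
\end{enumerate}
\end{prop}

\begin{proof}
We use two standard facts about skew group rings.
\begin{itemize}
\item[(S1)] If a finite group transitively permutes the factors of a
product of rings, then the skew group ring is a matrix ring over
$C\rtimes S$, where $S$ is the stabilizer of one factor $C$.
\item[(S2)] If $S$ acts on a ring $C$, and acts faithfully on a central
subring which is a field or an unramified ring, then $C\rtimes S$ is a
matrix ring over $C^S$. This is Galois descent.
\end{itemize}
By H\"older's theorem $G$ is a semidirect product of two cyclic groups.
Also, every subgroup of a cyclic group of squarefree order is a direct
factor.

By (S1), $\Q G$ is a product of matrix rings over rings $K\rtimes S$ with
$K$ a cyclotomic field and $S$ cyclic. Write $S=S_0\times S_1$, where
$S_0$ is the kernel of the action. By (S2), $K\rtimes S$ is a matrix ring
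over the commutative ring $K^{S_1}[S_0]$. This proves (a).

For (b), recall that a direct factor of $\Z_pG$ which is semisimple
modulo $p$ is a product of matrix rings over unramified rings. It
therefore contributes only regular blocks, and this covers $p\nmid|G|$.
Otherwise write $G=A\rtimes(P\rtimes Q)$, where $P=\langle t\rangle$ has
order $p$ and $A$ and $Q$ are cyclic. The ring $\Z_pA$ is a product of
unramified rings. Each orbit of factors gives a direct factor $B$ of
$\Z_pG$, which is a matrix ring over some $W'\rtimes S$ with
$S\leq P\rtimes Q$. If the kernel of the action of $S$ on $W'$ has order
prime to $p$, then $W'/p$ has an element of $S$-trace one. Maschke's
argument then shows that $B/p$ is semisimple.

In the remaining case $P\leq S$ acts trivially on $W'$. Write
$S=P\rtimes(Q_0\times Q_1\times Q_2)$, where $Q_2$ acts faithfully on
$W'$, the group $Q_1$ acts trivially on $W'$ and faithfully on $P$, and
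$Q_0$ acts trivially on both. We have
$\Z_pP=\Z_p\times_{\F_p}\Z_p[\zeta]$ for a primitive $p$th root of unity
$\zeta$. The ring $\Z_p[\zeta]$ has a uniformizer $c_0$ with
$c_0^{p-1}=-p$, on which $\Aut(P)$ acts by a faithful character with
values in $\Z_p^\times$. By Hilbert's Theorem 90, some multiple $c$ of
$c_0$ by a unit of $W'$ is fixed by $Q_2$. Put $W''=(W')^{Q_2}$. By (S2),
$W'\rtimes S$ is a matrix ring over
\[ \Bigl(\bigl(W''\times_{W''/p}W''[c]\bigr)\rtimes Q_1\Bigr)[Q_0]. \]
Since $W''[Q_0]$ is a product of unramified rings $W$, this is a product
of rings $T\rtimes Q_1$ with $T$ as in \ref{se:nodal}. The order
$e=|Q_1|$ divides $p-1$, and $Q_1$ acts faithfully on the line spanned by
$c$. Hence modules over $T\rtimes Q_1$ are $\Z/e$-graded $T$-modules.

Every object of $\cP(G,\Z_p)$ is a summand of a sum of copies of $\Z_pG$
and $\Z_p[G/P]$. Their $B$-components are $B$ and $B/B(1-t)$. Since $P$
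is normal in $P\rtimes Q$, it acts trivially on every factor in the orbit
of $W'$, and so $B(1-t)$ is a two-sided ideal. It corresponds to the
ideal generated by $c$. The indecomposable summands are therefore exactly
the $F\sh i$ and $H\sh i$.
\end{proof}

\section{Complexes of $\protect\und{\Z}$-modules}\label{se:complexes}

Throughout this section $|G|$ is squarefree. We first list the complexes
in one nodal block, and then explain how the blocks fit together.

\subsection{Strings and bands}
In a nodal category, a \dfn{positive map} of length $j\geq1$ is an
alternating composite of $j$ maps $\epsilon$ and $\eta$. Omitting the
common weight, these are the maps
\[ F\xrightarrow{p^a\nu}F,\qquad F\xrightarrow{p^a\epsilon}H,\qquad
H\xrightarrow{p^a\eta}F,\qquad H\xrightarrow{p^{a+1}}H\qquad(a\geq0). \]
A \dfn{negative map} of length $j\geq1$ is
$c^j\colon F\sh i\to F\sh{i-j}$. Maps of opposite signs compose to zero.

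\begin{defn}
A \dfn{word} is a finite, nonempty, connected directed graph with the
following labels, considered up to label-preserving isomorphism. Each
vertex carries an integer degree and one of the objects $F\sh i$,
$H\sh i$. Each edge lowers degree by one and carries a positive or
negative map between the objects at its ends. No vertex meets two edges
of the same sign.
\end{defn}

The underlying graph of a word is a path or a cycle, and $H$-vertices
occur only at the ends of a path. Summing the objects and maps in a path
gives a minimal complex, called a \dfn{string}.

A cycle is \dfn{primitive} if it has no nontrivial automorphism. Fix one
negative edge in each primitive cycle. Let $\Phi\in GL_m(k)$ be the
companion matrix of a power of a monic irreducible polynomial other than
$x$. The \dfn{band} for the cycle and $\Phi$ is formed by taking $m$
copies of every vertex and edge, and multiplying the chosen edge by a
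lift of $\Phi$ to $GL_m(\Omega_0)$. We will see that the choice of lift
does not affect the isomorphism class.

\begin{thm}\label{th:local}
Every bounded complex in a nodal category is isomorphic to a finite
direct sum of disks, strings and bands. The strings and bands are
indecomposable and pairwise non-isomorphic, so their multiplicities
depend only on the homotopy type of the complex.
\end{thm}

The proof is in Section~\ref{se:proof}.

A vertex that meets no positive edge has a \dfn{positive open end}, and
an $F$-vertex that meets no negative edge has a \dfn{negative open end}.
A string has at most two open ends and a band has none. Rationally each
edge is an isomorphism between one simple summand of its source and one
of its target. So the rational homology has one simple summand for each
open end, namely $H\sh i_\Q$ for a positive end and $\Omega_\Q$ for a
negative one.

\subsection{The global invariants}
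Let $\chi$ run over the simple $\Q G$-modules. Write $K_\chi$ for the
number field $\End_G(\chi)$ and $\cO_\chi$ for its ring of integers. The
simple $\Q_pG$-modules correspond to the pairs $(\chi,\mathfrak p)$ with
$\mathfrak p$ a prime of $K_\chi$ over $p$, and each belongs to one
block. An open end in degree $n$ thus has a \dfn{type}
$(\chi,\mathfrak p,n)$. Let $\mathfrak f_\chi$ be the product of the
primes $\mathfrak p$ for which $(\chi,\mathfrak p)$ belongs to a nodal
block. For such a prime, $\cO_\chi/\mathfrak p$ is identified with the
field $k$ of the block.

\begin{defn}
A \dfn{local datum} $\cL$ consists of
\begin{enumerate}[(i)]
\item integers $r_{\chi,n}\geq0$ for $n\in\Z$, almost all zero;
\item isomorphism classes of finite $\cO_\chi$-modules $M_{\chi,n}$,
almost all zero, with support prime to $\mathfrak f_\chi$;
\item a finite multiset of strings and bands in each nodal block.
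\end{enumerate}
We require that for all $\chi$, $n$ and
$\mathfrak p\mid\mathfrak f_\chi$ there are exactly $r_{\chi,n}$ open
ends of type $(\chi,\mathfrak p,n)$.
\end{defn}

A perfect complex $X$ has a local datum. The integer $r_{\chi,n}$ is the
$K_\chi$-dimension of $V_{\chi,n}=\Hom_G(\chi,H_nX_\Q)$. For
$\mathfrak p\nmid\mathfrak f_\chi$, the $\mathfrak p$-part of
$M_{\chi,n}$ is the torsion in the $n$th homology of the component of
$X_p$ in the regular block of $(\chi,\mathfrak p)$. The multisets come
from Theorem~\ref{th:local}. Two complexes $X$ and $Y$ have the same
datum if and only if $X_p\simeq Y_p$ for all $p$.

Let $\Cl_\chi$ be the ray class group of $K_\chi$ with modulus
$\mathfrak f_\chi$, written additively. This is the finite group obtained
by dividing the finite ideles by $K_\chi^\times$ and by the unit ideles
congruent to $1$ modulo $\mathfrak f_\chi$. Each
$\mathfrak p\mid\mathfrak f_\chi$ gives a map
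$\iota_{\mathfrak p}\colon(\cO_\chi/\mathfrak p)^\times\to\Cl_\chi$.
Define
\[ \Gamma(\cL)=\coker\Bigl(\ \bigoplus_{\text{strings $w$ of }\cL}
k_w^\times\longrightarrow\bigoplus_{r_{\chi,n}>0}\Cl_\chi\Bigr). \]
Here $k_w$ is the field of the block containing $w$. An element
$u\in k_w^\times$ contributes $\iota_{\mathfrak p}(u)$ to the summand
$(\chi,n)$ once for each open end of $w$ of type $(\chi,\mathfrak p,n)$.

If $X$ and $Y$ both have datum $\cL$, choose equivalences
$\phi\colon X_\Q\to Y_\Q$ and $f_p\colon X_p\to Y_p$. The determinants of
the maps $\phi^{-1}f_p$ on $V_{\chi,n}\otimes\Q_p$ form a finite idele of
$K_\chi$. Let $\delta_X(Y)\in\Gamma(\cL)$ be the class of this collection
of ideles.

\begin{thm}\label{th:global}
Suppose $|G|$ is squarefree. Every local datum $\cL$ is the datum of some
perfect complex $X$ of $\und\Z$-modules. For any such $X$, the class
$\delta_X(Y)$ is independent of the choices made, and $\delta_X$ is a
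bijection
\[ \{\text{homotopy types of perfect complexes with datum }\cL\}
\longrightarrow\Gamma(\cL). \]
\end{thm}

This is also proved in Section~\ref{se:proof}. Multiplicativity of
determinants gives
\begin{equation}\label{eq:add}
\delta_{X\oplus X'}(Y\oplus Y')=\delta_X(Y)+\delta_{X'}(Y'),
\end{equation}
where the sum is formed using the evident surjection
$\Gamma(\cL)\oplus\Gamma(\cL')\to\Gamma(\cL+\cL')$.

\section{Algebraic consequences for groups of prime order}
\label{se:algebraic}

We now make the classification explicit for $G=C_p$. At the prime $p$
there is one block, with $W=\Z_p$, $\Omega=\Z_p[\zeta]$, $e=1$, $c=1-t$
and $\nu=N$.

All strings are visibly defined over $\Z$. The cyclotomic units surject
onto $\F_p^\times$, so each companion matrix $\Phi$ lifts to
$GL_m(\Z[\zeta])$. Since $(1-t)\Z[C_p]$ is a $\Z[\zeta]$-module, such a
lift defines the band over $\Z$. After inverting $p$ each edge is an
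isomorphism between direct summands. Hence these integral strings and
bands have all $M_{\chi,n}=0$.

A \dfn{Moore complex} is a shift of a length one projective resolution of
the $\Z[C_p]$-module $\Z/\ell^a$ or $\Z[\zeta]/\mathfrak l^a$, where
$a\geq1$ and the prime $\ell$ or $\mathfrak l$ does not divide $p$. A
\dfn{twisted string} is a perfect complex with the same local datum as an
integral string. Twisted strings, bands and Moore complexes are
indecomposable in $\cD(\und\Z)_{\perf}$, because their data are not sums
of two nonzero data.

To a datum $\cL$ attach a graph. Its vertices are the degrees in which
positive open ends occur, and it has an edge for each string with two
positive open ends. Mark a vertex if it is the degree of the positive
open end of a string having exactly one such end.

\begin{prop}\label{pr:Cp-genus}
Let $a$ be the number of components of this graph with no marked vertex,
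and let $b$ be the number of degrees in which negative open ends occur.
Then
\[ \Gamma(\cL)\cong(\F_p^\times/\{\pm1\})^a\times\Cl(\Z[\zeta])^b. \]
\end{prop}

\begin{proof}
For the trivial representation $\Cl_\chi=\F_p^\times/\{\pm1\}$ and
$\iota$ is the projection. For the other simple module the cyclotomic
units show that $\iota=0$ and $\Cl_\chi=\Cl(\Z[\zeta])$. This gives the
second factor.

The first factor has one copy of $\F_p^\times/\{\pm1\}$ for each vertex.
An edge identifies the copies at its ends by inversion, and a marking
kills a copy. A string with two positive open ends begins and ends with a
negative edge, so it has an odd number of edges. Its ends therefore have
degrees of opposite parity. Thus the graph is bipartite, and each
unmarked component contributes exactly one copy.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:Cp}]
Each local datum is the datum of a unique direct sum $X$ of integral
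strings, bands and Moore complexes. By Theorem~\ref{th:global} and
\eqref{eq:add}, every complex with this datum is obtained by twisting the
strings of $X$. For $p\leq3$ all the groups $\Gamma(\cL)$ vanish, so $X$
is the only such complex.

For $p\geq5$ let $L$ be the string $F\xrightarrow{1-t}F$. Its group
$\Gamma$ is $\F_p^\times/\{\pm1\}$, which is nontrivial. Choose twists
$L'$ and $L''$ with $\delta_L(L')=-\delta_L(L'')\neq0$. Then
$L'\oplus L''\simeq L\oplus L$ although $L'\not\simeq L$.
\end{proof}

\begin{example}
For $C_2$ the edges between copies of $F$ are $2^a(1+t)$ and $2^a(1-t)$
with $a\geq0$. The smallest bands are the maps
$2^a(1+t)+2^{a'}(1-t)\colon F\to F$. Up to equivalence the Moore
complexes are the shifts of
\[ H\xrightarrow{\ q\ }H\qquad\text{and}\qquad
F\xrightarrow{\ \frac{1+q}2+\frac{1-q}2t\ }F, \]
where $q$ is a power of an odd prime.
\end{example}

\section{Topological consequences}\label{se:topological}

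The homotopy category of finite modules over the Eilenberg--MacLane
spectrum $H\und R$ is equivalent to $\cD(\und R)_{\perf}$; see \cite{Z},
\cite[Section 6]{DHM} and \cite{Fu}. Under this equivalence
$H\und R\wedge L$ corresponds to the reduced cellular chain complex
$\tilde C(L;R)$. So Theorems~\ref{th:main} and~\ref{th:Cp} are also
statements about finite $H\und R$-modules, and Theorem~\ref{th:spaces}
gives a wedge decomposition of $H\und{\Z/p}\wedge L$ for every finite
based $C_p$-CW complex $L$. In particular it splits the $RO(C_p)$-graded
homology and cohomology of $L$.

\begin{proof}[Proof of Theorem~\ref{th:spaces}]
Split $X=\tilde C(L;\Z_p)$ by Theorem~\ref{th:local}, lifting all band
matrices to $GL_m(\Z_p)$. We claim that no edge is labelled $\eta$. The
Bockstein $\pi_+^{-1}d$ on the homology of $X^+/\pi_+$ is a homotopy
invariant. An edge $\eta$ would make its component from the $H$-part to
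the $F$-part nonzero. But the fixed cells of $L$ form a subcomplex, so
this component vanishes. Every other non-geometric edge is zero modulo
$p$. Deleting these edges cuts a word into geometric paths, and if a band
is cut then its matrix can be removed by a change of basis. This proves
one direction.

For the converse, work in the Spanier--Whitehead category of finite based
$C_p$-CW complexes, inverting only the ordinary suspension. Since $C_p$
is abelian, $\Z[C_p]$ acts on each object. It suffices to realize one
geometric string or band, where now $\Phi$ is lifted to an integer
matrix.

First suppose that all edges point the same way. Let $\lambda$ be a
faithful complex character. For a suitable choice of $\lambda$, the
standard cell structure on $S^{q\lambda}$ has chain complex
\[ F\xrightarrow{1-t}F\xrightarrow{N}F\longrightarrow\cdots
\xrightarrow{N}F\xrightarrow{1-t}F\xrightarrow{\epsilon}H. \]
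Quotients of its skeleta realize all the directed geometric paths whose
negative edges have length one. Let $L$ be a wedge of $m$ copies of a
realization of a directed path. It is the cofiber of a map
$\Sigma^{-1}(L/L^{n-1})\to L^{n-1}$. Composing this map with a matrix
$g\in M_m(\Z[C_p])$ multiplies $d_n$ by $g$ and changes no other
differential. In this way we can lengthen the negative edges one at a
time, and then insert a matrix on one of them.

In general, cut the word at each vertex where two edges both enter or
both leave. These are $F$-vertices, and the pieces are directed paths.
Take the wedge of realizations of the pieces. For each vertex where two
edges enter, identify the two corresponding bottom skeleta. For each
vertex where two edges leave, collapsing onto the corresponding top cells
gives two maps to a wedge of copies of $\Sigma^n(C_p)_+$. Take the fiber
of the map formed by the differences of all these pairs. On chains this
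map is degreewise split surjective, and its kernel is the required string
or band.
\end{proof}

\section{Proof of the classification theorems}\label{se:proof}

We first translate minimal complexes in a nodal category into linear
algebra. We then compute the determinants of their automorphisms, and
finally assemble the primes.

\subsection{Bockstein data}
Fix a sign and write $\pi=\pi_\pm$. Let $Y$ be a bounded complex of
finitely generated graded free $\Omega^\pm$-modules with
$dY\subseteq\pi Y$. Every nonzero homogeneous element of $\Omega^\pm$ is
a power of $\pi$ times a unit of weight zero. So Smith normal form splits
$Y$ into complexes with one homogeneous generator, and complexes with two
homogeneous generators satisfying $dx=\pi^jy$ for some $j\geq1$.

In $\bar Y=Y/\pi Y$ let $Z^j$ be the image of $d^{-1}(\pi^jY)$, and let
$B^j$ be the image of $\{y:\pi^jy\in dY\}$. The splitting shows that
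\[ 0=B^0\subseteq B^1\subseteq\cdots\subseteq B^\infty\subseteq
Z^\infty\subseteq\cdots\subseteq Z^2\subseteq Z^1=\bar Y, \]
where $B^\infty$ and $Z^\infty$ are the eventual values. It also shows
that $Z^\infty$ is the image of the cycles, and that $\pi^{-j}d$ induces
isomorphisms
\[ \beta^j\colon Z^j/Z^{j+1}\longrightarrow B^j/B^{j-1}. \]
A \dfn{Bockstein datum} is a finite-dimensional $k$-vector space, graded
by degree and weight, with such a filtration and such isomorphisms. Here
$\beta^j$ lowers degree by one and lowers weight by the weight of
$\pi^j$.

\begin{lemma}\label{le:bockstein}
The functor from complexes $Y$ as above to Bockstein data is full and
essentially surjective.
\end{lemma}

\begin{proof}
A basis adapted to the filtration and to the $\beta^j$ realizes any datum
by a sum of the elementary complexes. Now let
$\psi\colon\bar Y\to\bar Y'$ be a map of data. To lift it we may assume
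that $Y$ is elementary. If $Y$ has one generator $x$, then
$\psi(\bar x)\in Z^\infty$ lifts to a cycle. If $dx=\pi^jy$, lift
$\psi(\bar x)\in Z^j$ to $x'$ with $dx'=\pi^jy'$. Then
$\psi(\bar y)-\bar y'$ lies in $B^{j-1}$, so it lifts to an element $y''$
with $\pi^{j-1}y''=dx''$. Send $x$ to $x'+\pi x''$ and $y$ to $y'+y''$.
All these lifts can be chosen homogeneous.
\end{proof}

We use the following theorem of Butler and Ringel \cite[Section 3]{BR}.
Take a finite acyclic quiver with monomial relations over a field.
Suppose that at most two arrows enter and at most two arrows leave each
vertex, and that each arrow has nonzero composite with at most one arrow
on each side. Consider reduced walks that traverse no relation in either
direction. Then the indecomposable finite-dimensional representations are
listed without repetition by the walks, up to reversal, and by the
primitive cyclic walks, up to rotation and reversal, together with an
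indecomposable $k[x^{\pm1}]$-module. The representation of a walk has one
basis vector for each visit to a vertex. For a cyclic walk each visit
carries a copy of the module, and $x$ acts along one step.

\begin{proof}[Proof of Theorem~\ref{th:local}]
It suffices to treat minimal complexes. Let $\cB$ be the category of
families of vector spaces $U_{x,n}$, equipped with a positive Bockstein
datum on $\bigoplus U_{x,n}$ and a negative one on
$\bigoplus U_{F\sh i,n}$. By $(*)$, a minimal differential on a graded
object $X$ is an arbitrary pair of differentials on $X^+$ and $X^-$ that
vanish modulo $\pi_\pm$. By $(*)$ and Lemma~\ref{le:bockstein}, the
functor from minimal complexes to $\cB$ is full, is essentially
surjective, and reflects isomorphisms. It therefore gives a bijection on
isomorphism classes that respects direct sums. In particular a band does
not depend on the lift of $\Phi$.

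Fix a bound on the degrees $|n|$ and on the indices $j$ with
$\beta^j\neq0$. Each $U=U_{x,n}$ then has one or two filtrations
$0=U^0\subseteq U^1\subseteq\cdots\subseteq U^s=U$ of a fixed length.
Form a quiver with a vertex for each $U$, for each intermediate step of
each filtration, and for each subquotient. Two subquotients related by
some $\beta^j$ share one vertex. The arrows are the inclusions and
projections in the sequences
\begin{equation}\label{eq:exact}
0\longrightarrow U^{a-1}\longrightarrow U^a\longrightarrow
U^a/U^{a-1}\longrightarrow0,
\end{equation}
and the relations say that these sequences are complexes. This quiver
satisfies the hypotheses of Butler and Ringel. The objects of $\cB$
within the bound are the representations for which every sequence
\eqref{eq:exact} is exact, and which vanish at any subquotient whose
partner is out of range. These conditions pass to summands.

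For the representation of a walk, exactness says three things. Every
visit to an intermediate step uses the inclusion leaving it. Every visit
to $U^a$ uses exactly one of the two arrows of \eqref{eq:exact} at $U^a$.
Every visit to a subquotient uses every arrow entering it. So the walk is
made of segments that start at some $U$, descend one of its filtrations,
and exit to a subquotient. Each visit to $U$ starts exactly one segment
in each of its filtrations, and each visit to a shared vertex joins two
segments.

Read the visits to the $U_{x,n}$ as vertices, and the visits to the
vertex of a $\beta^j$ as edges of length $j$ and the corresponding sign.
This identifies the walks in question with words. The visits to the
subquotients $Z^\infty/B^\infty$ are the open ends. The resulting
representations are the Bockstein data of the strings and bands, and the
theorem follows.
\end{proof}

\subsection{Determinants}
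Let $X$ be a sum of strings and bands in a nodal block. For each type
$\sigma=(\chi,\mathfrak p,n)$ of open end that occurs, let $\cO_\sigma$
be the completion of $\cO_\chi$ at $\mathfrak p$. It is $W$ or
$\Omega_0$. The action on rational homology gives a map
$\det\colon\Aut(X)\to\prod_\sigma\cO_\sigma^\times$. For a string $w$ let
$w(\sigma)$ be its number of open ends of type $\sigma$.

\begin{lemma}\label{le:det}
The image of $\det$ is the preimage of the subgroup of
$\prod_\sigma k^\times$ generated by the elements
$(u^{w(\sigma)})_\sigma$, where $u\in k^\times$ and $w$ is a string of
$X$.
\end{lemma}

\begin{proof}
An open end of type $\sigma$ is a one-generator summand of the complex
$X^+$ or $X^-$. Multiply this summand by a unit of $\cO_\sigma$ with
residue $1$, and use the identity elsewhere. By $(*)$ this is an
automorphism of $X$. So the image contains the kernel of the map to
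$\prod_\sigma k^\times$. Multiplying one string by a unit of $W$ gives
the stated generators.

For the reverse inclusion, the summands of $X$ have local endomorphism
rings. Gaussian elimination therefore writes any automorphism as a
product of elementary matrices and automorphisms of single summands.
Elementary matrices are unipotent and bands are rationally acyclic, so
only the automorphisms of a single string $w$ matter.

By Theorem~\ref{th:local}, the string remains indecomposable after every
finite unramified extension of $W$. Hence the residue field of its
endomorphism ring is $k$. An automorphism is then $u(1+r)$ with
$u\in W^\times$ and $r$ in the radical. Some power of $r$ is divisible by
$p$, so each determinant of $1+r$ has residue $1$. The scalar $u$ has
determinants $(u^{w(\sigma)})_\sigma$.
\end{proof}

\subsection{Assembling the primes}
Recall that the group of homotopy classes of maps between two perfect
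complexes of $\und\Z$-modules is finitely generated, and that its
formation commutes with tensoring with $\Z_p$ and with $\Q$.

\begin{lemma}\label{le:patch}
Let $X$ be perfect over $\und\Z$, let $Z$ be perfect over $\und{\Z_p}$,
and let $\theta\colon(X_p)_\Q\to Z_\Q$ be an equivalence. There exist a
perfect complex $Y$ and an equivalence $\phi\colon X_\Q\to Y_\Q$ with the
following properties. Some equivalence $Y_p\simeq Z$ carries $\phi$ to
$\theta$. For each prime $\ell\neq p$, the map $\phi$ is induced by an
equivalence $X_\ell\to Y_\ell$.
\end{lemma}

\begin{proof}
Some multiple $p^a\theta$ is induced by a map $f\colon X_p\to Z$. The
homology of its cofiber $C$ is a finite $p$-group. So $C$ is perfect over
$\Lambda$ by \ref{se:perm}, and $C_p\simeq C$. The group
$\Hom(\Sigma^{-1}C,X)$ is a finite $p$-group, and so is unchanged by
completion at $p$. Hence the connecting map $\Sigma^{-1}C\to X_p$ comes
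from a map $\Sigma^{-1}C\to X$. Let $h\colon X\to Y$ be the map to its
cofiber. Then $h_p$ is isomorphic to $f$, and $h_\ell$ is an equivalence
for $\ell\neq p$. Take $\phi=p^{-a}h_\Q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:global}]
Given $\cL$, choose a sum of shifts of $\Lambda$-lattices with the
multiplicities $r_{\chi,n}$. It is perfect by \ref{se:perm}. The datum
prescribes a complex over each $\und{\Z_p}$, and the condition on open
ends says that this complex has the same rational homology. It already
agrees with the completion of our sum for almost all $p$. Applying
Lemma~\ref{le:patch} at the remaining primes produces a complex $X$ with
datum $\cL$.

Let $\mathbf G=\prod GL_{K_\chi}(V_{\chi,n})$, regarded as a group over
$\Q$, so that $\mathbf G(\Q)=\Aut(X_\Q)$. Let $\cU_p$ be the image of
$\Aut(X_p)$ in $\mathbf G(\Q_p)$. It is open, since it contains the image
of $1+p\End(X_p)$. For $p\nmid|G|$ it is the stabilizer of the lattices
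given by integral homology. So $\cU=\prod\cU_p$ is an open subgroup of
$\mathbf G(\Af)$, where $\Af$ is the ring of finite adeles.

Let $Y$ have datum $\cL$ and put $g_p=\phi^{-1}f_p$. For almost all $p$
the map $\phi$ is induced by an equivalence $X_p\to Y_p$, so
$g_p\in\cU_p$. We obtain a well-defined double coset
\[ [g]\in\mathbf G(\Q)\backslash\mathbf G(\Af)/\cU. \]
Every double coset occurs. Indeed, it has a representative with almost
all $g_p=1$, and we apply Lemma~\ref{le:patch} successively at the other
primes with $Z=X_p$ and $\theta=g_p^{-1}$.

If $Y$ and $Y'$ give the same double coset, the choices can be arranged
so that $f_p'f_p^{-1}$ agrees rationally with $\phi'\phi^{-1}$ for every
$p$. Since $\Hom(Y,Y')$ is finitely generated, these maps all come from
one map $Y\to Y'$. It is an equivalence at every prime, and hence an
equivalence. So the double cosets classify the complexes with datum
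$\cL$.

By strong approximation, $SL_r(K)$ is dense in $SL_r(K\otimes\Af)$ for
every number field $K$. Thus the elements of $\mathbf G(\Af)$ of
determinant one lie in $\mathbf G(\Q)\cdot g\cU g^{-1}$ for every $g$. It
follows that the determinant identifies the set of double cosets with
\[ \Bigl(\prod_{r_{\chi,n}>0}(K_\chi\otimes\Af)^\times/K_\chi^\times
\Bigr)\Big/\det\cU. \]
In a regular block a complex splits according to its homology, so all
local units occur as determinants, independently in each degree. In a
nodal block the determinants are given by Lemma~\ref{le:det}. The
displayed group is therefore $\Gamma(\cL)$, and the bijection is
$\delta_X$.
\end{proof}

\section{The remaining groups and coefficient rings}\label{se:wild}

In this section we complete the proof of Theorem~\ref{th:main}. We begin
with the finite coefficient rings for which a splitting theorem holds.

\begin{prop}\label{pr:finite}
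Let $R=\Z/p^a$ with $a\geq1$ and $a\,|G|_p\leq2$. Every minimal complex
in $\cP(G,R)$ is uniquely a direct sum of shifts of the following
strands, each lying in one block.
\begin{enumerate}[(i)]
\item If $p\nmid|G|$ and $a=1$: simple modules.
\item If $p\nmid|G|$ and $a=2$: complexes
$P\xrightarrow{p}\cdots\xrightarrow{p}P$ with one or more terms, where
$P$ is an indecomposable projective $RG$-module.
\item If $p=|G|_p=2$ and $a=1$, each block is the category of finitely
generated modules over $k$ or over $k[C_2]$, for a finite field $k$. The
strands are $k$ in the first case, and the scalar extensions of the
complexes $A_i$, $B_i$ and $H(i)$ of \cite{DHM} in the second.
\end{enumerate}
\end{prop}

\begin{proof}
Part (i) is Maschke's theorem. In (ii) a block consists of the free
modules over $W/p^2$ for an unramified ring $W$. A minimal differential
is $p$ times an arbitrary sequence of linear maps over $W/p$, and such a
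sequence is a direct sum of intervals.

In (iii) we have $G=K\rtimes\langle t\rangle$ with $|K|$ odd. Every
$\F_2G$-module is a summand of one induced from $\langle t\rangle$, so
all finitely generated modules lie in $\cP(G,\F_2)$. Let $S=M_d(k)$ be a
simple factor of $\F_2K$. If $t$ moves $S$ or acts nontrivially on $k$,
then (S1) or (S2) shows that the resulting factor of $\F_2G$ is simple.
Otherwise $t$ acts as conjugation by some $u\in S$. Since $k$ is perfect
we may assume $u^2=1$, and then the factor is
$S\otimes_kk[\langle u^{-1}t\rangle]$.

A complex $X$ over $k[C_2]$ is a summand of $k\otimes_{\F_2}X$. By
\cite[Theorem 1.1]{DHM}, every bounded complex of finitely generated
$\F_2[C_2]$-modules is a sum of disks and shifts of the $A_i$, $B_i$ and
$H(i)$. After extension of scalars these still have indecomposable terms
joined by nonzero maps, so they remain indecomposable. Now apply the
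Krull--Schmidt theorem.
\end{proof}

\begin{defn}\label{de:wild}
A \dfn{family} over $R$ is a bounded complex with terms in $\cP(G,R)$
whose differentials lie in the groups
$\Hom(X_n,X_{n-1})\otimes_RR\langle x,y\rangle$. Substituting matrices
$A,B\in M_m(R)$ gives a perfect complex $X(A,B)$ with terms $X_n^m$. We
call $\cD(\und R)_{\perf}$ \dfn{wild} if there are a family and a residue
field $k$ of $R$ with the following property. For pairs of the same size,
$X(A,B)\simeq X(A',B')$ implies that $(A,B)$ and $(A',B')$ are
simultaneously conjugate over $k$.
\end{defn}

For algebraically closed fields the next result is in \cite{GM}; compare
also Bautista's work on self-injective algebras \cite{Ba}. The explicit
construction below needs no tame--wild dichotomy, and so it applies to
all fields and to $\Z/p^a$.

\begin{prop}\label{pr:wild-finite}
Let $R$ be $\Z/p^a$, or a field of characteristic $p$ (in which case put
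$a=1$). If $a\,|G|_p\geq3$ then $\cD(\und R)_{\perf}$ is wild.
\end{prop}

\begin{proof}
The ring $RG$ is self-injective, and each indecomposable projective has a
simple socle isomorphic to its top. A non-isomorphism between
indecomposable projectives kills the socle and lands in the radical. So
it composes to zero, on either side, with any map that has semisimple
image. The coefficient of $1\in G$ defines an $R$-valued trace on
endomorphisms of projectives. It satisfies $\tr(fg)=\tr(gf)$, and the
resulting pairing of Hom groups is perfect.

Let $k$ be the residue field and $P$ the projective cover of the trivial
module $k$. Let $s\colon P\to k\to P$ have image the socle. Since
$\End(P)s=Rs$, we have $\tr(sf)\neq0$ for every automorphism $f$ of $P$.
The length of $P$ is at least $a|G|_p\geq3$. Choose a submodule of length
two. It is uniserial, so it is the image of a map $\beta\colon Q\to P$
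from an indecomposable projective. Lift $s$ to write $s=\beta\alpha$.
Neither $\alpha$ nor $\beta$ is an isomorphism. The map $s'=\alpha\beta$
has nonzero trace, and its image is simple because $\alpha$ kills the
socle.

Consider the two segments
\begin{align*}
u&\colon\quad P\xrightarrow{\alpha}Q\xrightarrow{s'}Q\xrightarrow{s'}Q
\xrightarrow{\beta}P\xrightarrow{s}P,\\
v&\colon\quad P\xrightarrow{s}P\xrightarrow{\alpha}Q\xrightarrow{s'}Q
\xrightarrow{\beta}P\xrightarrow{s}P.
\end{align*}
Any concatenation of four segments is a minimal complex, which we place
with its first term in degree $0$. Let $f\colon Y\to Y'$ be a chain map
between two such complexes that is invertible in degree $0$. We claim
that $Y'$ has a $v$ wherever $Y$ does.

Suppose inductively that $f$ is invertible at the start of a segment, and
call its first three components there $f_1,f_2,f_3$. Invertibility passes
across any arrow $d$ common to $Y$ and $Y'$. Indeed, if $g'd=dg$ with $g$
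invertible and $d\neq0$, then $g'$ is not nilpotent. This handles equal
segments. If $Y$ has $u$ and $Y'$ has $v$, then $f_2\alpha=sf_1$ and
$f_3s'=\alpha f_2$. So $\tr(f_3s')=\tr(sf_1)\neq0$, which makes $f_3$
invertible, and the remaining arrows are common. If $Y$ has $v$ and $Y'$
has $u$, then $f_2s=\alpha f_1$. This gives $0=\beta f_2s=sf_1$, a
contradiction. The claim follows.

Choose five of the six concatenations with exactly two $v$'s, and call
them $Y^1,\dots,Y^5$. By the claim, no chain map between two different
ones is invertible in degree $0$. Form $X(A,B)$ from $\bigoplus_j(Y^j)^m$
by adding $P^{2m}$ in degree $1$. It maps to $(Y^j)^m$ by $s\phi_j$,
where
\[ \phi_1=(1\ \ 0),\quad\phi_2=(0\ \ 1),\quad\phi_3=(1\ \ 1),\quad
\phi_4=(1\ \ A),\quad\phi_5=(1\ \ B). \]
This is a minimal complex, so an equivalence $X(A,B)\to X(A',B')$ is an
isomorphism. Modulo the radical of $\End(P)$, it is a matrix
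$g\in GL_{2m}(k)$ in degree $1$ and a block diagonal matrix
$(h_1,\dots,h_5)$ in degree $0$. These satisfy $h_j\phi_j=\phi_j'g$ over
$k$. The first three equations give $g=\operatorname{diag}(h_1,h_1)$, and
the last two give $h_1A=A'h_1$ and $h_1B=B'h_1$.
\end{proof}

The two cases in the next proof parallel the two minimal wild rings of
Klingler and Levy \cite{KL}. The second rests on the wildness of
conjugacy over $\Z/p^2$, due to Bondarenko \cite{Bo} and Nagornyi
\cite{N}; we include the short verification.

\begin{prop}\label{pr:wild-Z}
If $p^2$ divides $|G|$ then $\cD(\und\Z)_{\perf}$ is wild.
\end{prop}

\begin{proof}
Write $\Z_pG=P\oplus P'$, where $P$ is the projective cover of the
trivial module. The local ring $E=\End(P)$ is $\Z_p\oplus I$, where $I$
is the kernel of its action on $P_G\cong\Z_p$. The sum of the group
elements gives an element $\nu\in E$ which acts on $P_G$ as $|G|$. The
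trivial representation occurs once in $P_\Q$, so
$E_\Q=\Q_p\nu\times I_\Q$ as a ring. Moreover $\nu P=P^G$ is a nonzero
$\Z_p$-summand of $P$, so $\nu\notin pE$. Hence the annihilator of $I$ in
$E$ is $\Z_p\nu$.

We claim that $I/I^2$ has a quotient $J$ of order $p^2$. This is clear if
$I/I^2$ is not cyclic. If it is generated by $z\in I$, then Nakayama's
lemma gives $E=\Z_p[z]$. The minimal polynomial of $z$ has the form
$zf(z)$, and $I/I^2\cong\Z_p/f(0)$. Since $f(z)$ annihilates $I$, we have
$f(0)\in|G|\Z_p$. This proves the claim. We obtain a ring map from
$E/p^4$ onto the square-zero extension $\Z/p^4\oplus J$.

For $M\in M_r(I)$ let $Y(M)$ be the minimal complex
$p^2+M\colon P^r\to P^r$. An isomorphism $Y(M)/p^4\cong Y(M')/p^4$ gives
an equation
\[ (S+S_1)(p^2+M)=(p^2+M')(S'+S_1') \]
with $S,S'\in GL_r(\Z/p^4)$ and $S_1,S_1'\in M_r(J)$. Therefore
$S\equiv S'$ modulo $p^2$, and $SM=M'S$ in $M_r(J)$.

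If $J\cong(\Z/p)^2$, take $M=Az_1+Bz_2$ for lifts $z_1,z_2\in I$ of a
basis. Then $S$ conjugates $(A,B)$ to $(A',B')$ modulo $p$. If $J$ is
cyclic, generated by the image of $z$, take
\[ M=z\begin{pmatrix}0&1&0&0\\0&0&1&0\\0&pA&0&pB\\p&0&0&0\end{pmatrix}. \]
Write $S=(s_{ij})$ in $m\times m$ blocks. The equation $SM=M'S$ modulo
$p$ shows that $s_{21}$, $s_{31}$, $s_{41}$, $s_{24}$ and $s_{42}$ vanish
modulo $p$. It also shows that $s_{11}$, $s_{22}$ and $s_{33}$ have a
common reduction $h$, which must be invertible. Now work modulo $p^2$.
Entry $(2,1)$ gives $s_{31}=ps_{24}=0$, and then entry $(3,2)$ gives
$hA=A'h$ over $\F_p$. Entry $(4,1)$ shows that $s_{44}$ reduces to $h$,
and then entry $(3,4)$ gives $hB=B'h$.

It remains to descend to $\Z$. Add $(P')^r$ to both terms of $Y(M)$, with
zero differential. This gives a two-term family of free $\Z_pG$-modules.
Replace its finitely many coefficients by elements of $\Z G$ congruent to
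them modulo $p^4$. There is no condition $d^2=0$ to check, so we have a
family over $\Z$. If two of its members are equivalent, then their
reductions modulo $p^4$ are isomorphic by minimality. Cancelling the
copies of $P'/p^4$ gives $Y(M)/p^4\cong Y(M')/p^4$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
The Chinese remainder theorem reduces (b) to prime powers. The
classifications are Theorem~\ref{th:global} and
Proposition~\ref{pr:finite}, and all other cases are wild by
Propositions~\ref{pr:wild-finite} and~\ref{pr:wild-Z}. It remains to see
that the classified cases are not wild.

There are at least $p^{m^2}$ conjugacy classes of pairs of $m\times m$
matrices over $\F_p$. So it suffices to show that any fixed family takes
only $\exp O(m\log m)$ homotopy types on matrices with entries in
$\{0,\dots,p-1\}$. These complexes have rank $O(m)$ and lie in a fixed
range of degrees. For finite $R$ only finitely many strands fit in this
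range, so the number of types is polynomial in $m$.

For $R=\Z$ the differentials are integer matrices with entries of size
$m^{O(1)}$. By Hadamard's inequality, the torsion in the homology of the
underlying complex has order at most $\exp O(m\log m)$. The number of
$\cO_\chi$-modules of order at most $q$ is bounded by a polynomial in
$q$, so there are at most $\exp O(m\log m)$ choices for the $M_{\chi,n}$.

In a nodal block, the minimal part $X$ is a subcomplex of
$(X\otimes_TW)\oplus X^-$ with quotient of length $O(m)$. An edge of
length $j$ contributes torsion of length at least $(j-1)/2$ to the
homology of the larger complex. So the words have $O(m)$ vertices and
total edge length $O(m\log m)$, and the band polynomials have total
degree $O(m)$. This again leaves at most $\exp O(m\log m)$ choices.
Finally, the ranks $r_{\chi,n}$ are $O(m)$, and the orders of the groups
$\Gamma(\cL)$ are bounded because the range of degrees is fixed.
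Theorem~\ref{th:global} now gives the required bound.
\end{proof}

\end{document}
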